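\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\setlength{\parskip}{.15in}

\title{Side Bets, Averaging, and Surplus Extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the virtual surplus extraction theorem of McAfee and Reny, for arbitrary compact metric spaces of types and states. The contract for a given type starts as a flat fee. As long as some other type gains too much from it, the designer adds a small side bet against that type. Expanding one square shows that if this never stopped, the long-run frequencies of the offending types would violate McAfee and Reny's condition on beliefs. The proof uses no separation, duality, or lattice approximation theorem, and it builds each contract in finitely many rounds, even when the state space is infinite.
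\end{abstract}

\section{Introduction}

An agent whose beliefs vary with her private information can be screened by offering her bets. Cr{\'e}mer and McLean (1985, 1988) showed that with finitely many types, such bets can remove all information rents, provided no type's belief is an average of the beliefs of other types. McAfee and Reny (1992a) found the counterpart of this result for a continuum of types. With averages now taken over arbitrary probability measures, the same condition characterizes when a designer can hold every type's rent below any prescribed $\varepsilon>0$.

Several proofs of this theorem are known. McAfee and Reny derive it from a theorem of Stone--Weierstrass type for families closed under minima; see McAfee and Reny (1992b). Prolla (1994) simplified the proof of that approximation theorem by deducing it from a duality theorem of Choquet and Deny (1957). This route, along with its close relatives in the theory of the Choquet boundary, is the simplest earlier one we know. Lopomo, Rigotti, and Shannon (2021) give two more proofs. One constructs contracts by induction along a chain of faces of the convex hull of beliefs, and is limited to finitely many states. The other, which builds on Rahman (2012), covers all compact metric state spaces but is not constructive. It combines strong duality for an infinite linear program, Ekeland's variational principle, a formula for subdifferentials of integrals, and disintegration of measures.

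This paper proves the general theorem by a direct calculation. We fix a type and repeatedly adjust her contract, each time betting a little against some type who would gain more than $\varepsilon$ from it. If the adjustments continued forever, a single inequality would give two conclusions: the average belief of the offending types converges to the belief of the fixed type, and their average value stays at least $\varepsilon/2$ above hers. McAfee and Reny's condition rules this out. Apart from the calculation, we need only two basic facts about probability measures.

The calculation is borrowed from learning theory. Tracking the squared length of a running sum of corrections is the idea behind Blackwell's (1956) approachability theorem and the perceptron convergence proofs of Block (1962) and Novikoff (1962). Our update rule is closest to the herding algorithm of Welling (2009) and Chen, Welling, and Smola (2010), which generates points whose empirical moments approach a target. Replacing a duality argument by a learning procedure is also a familiar device, as in Freund and Schapire's (1999) proof of the minimax theorem. To our knowledge, the use of these ideas to prove McAfee and Reny's theorem is new. We claim no novelty for the statements themselves.

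Section 2 records the two facts about measures, and section 3 describes the model. Section 4 contains the proof, followed by the easy converse. Section 5 compares the argument with earlier ones.

\section{Preliminaries}

Let $B$ be a compact metric space. We write $C(B)$ for its continuous real functions, with supremum norm $\Vert\cdot\Vert_\infty$, and $\Delta(B)$ for its Borel probability measures. The unit mass at $b$ is $\delta_b$, and $\mu\cdot f=\int f\,d\mu$. Real numbers are identified with constant functions. The space $\ell^2$ of square-summable real sequences has inner product $\langle\cdot,\cdot\rangle$ and norm $\Vert\cdot\Vert$.

The following textbook facts are the only results we quote in the proof.

\begin{theorem}\label{facts}
Let $B$ be a compact metric space.
\begin{itemize}
\item[(i)] There are $g_1,g_2,\ldots\in C(B)$ such that any $\mu,\nu\in\Delta(B)$ with $\mu\cdot g_k=\nu\cdot g_k$ for all $k$ are equal.
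\item[(ii)] Every sequence $\{\mu_n\}$ in $\Delta(B)$ has a subsequence that converges weakly to some $\mu\in\Delta(B)$, meaning that $\mu_n\cdot f\to\mu\cdot f$ along the subsequence for all $f\in C(B)$.
\end{itemize}
\end{theorem}

In (i), any dense sequence in the separable space $C(B)$ will do. Part (ii) is the compact case of Prokhorov's theorem. See Billingsley (1999, Theorems 1.2 and 5.1).

\noindent{\bf Note:} For $B=[0,1]$, one can take $g_k(b)=b^k$ in (i), and (ii) is Helly's selection theorem, a diagonal argument for distribution functions.

\section{Set-up and Virtual Extraction}

We use the reduced form of McAfee and Reny (1992a), in the notation of Lopomo, Rigotti, and Shannon (2021). The set of types $T$ and the set of states $S$ are compact metric spaces. The letters $s$ and $t$ both denote types. Type $t$ has a value $v(t)\in{\bf R}$ from participating and a belief $\pi(t)\in\Delta(S)$. A contract $c\in C(S)$ specifies a payment to the designer in each state, and leaves type $t$ the surplus $v(t)-\pi(t)\cdot c$.

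We assume that $v$ is continuous, and that $t\mapsto\pi(t)\cdot f$ is continuous for every $f\in C(S)$.\footnote{This is implied by the norm continuity of $\pi$ assumed by Lopomo, Rigotti, and Shannon (2021). For extensions of McAfee and Reny's characterization to abstract type spaces, see Gizatulina and Hellwig (2017).}

\begin{definition}\label{ve}
We say that \emph{virtual extraction} holds if for every $v\in C(T)$ and every $\varepsilon>0$, there are contracts $c(t)\in C(S)$, one for each type, with
\[
v(t)-\pi(t)\cdot c(t)\geq 0
\quad\mbox{and}\quad
v(s)-\pi(s)\cdot c(t)\leq\varepsilon
\qquad\forall s,t\in T.
\]
\end{definition}

This is the definition of Lopomo, Rigotti, and Shannon. McAfee and Reny ask for a finite menu, while the duality proof of Lopomo, Rigotti, and Shannon delivers payments that are jointly continuous in type and state. A standard covering argument supplies both refinements; part (i) below is Theorem 2 of Lopomo, Rigotti, and Shannon (2021). Neither part is used in section 4.

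\begin{theorem}\label{menus}
Suppose virtual extraction holds, and let $v\in C(T)$ and $\varepsilon>0$.
\begin{itemize}
\item[(i)] There are $c_1,\ldots,c_m\in C(S)$ with $0\leq\max_j\{v(t)-\pi(t)\cdot c_j\}\leq\varepsilon$ for all $t\in T$.
\item[(ii)] The contracts in Definition \ref{ve} can be chosen jointly continuous on $T\times S$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Definition \ref{ve} with $\varepsilon/2$, and lower every payment by $\varepsilon/2$. None of the resulting contracts leaves any type more than $\varepsilon$, and each type gets strictly positive surplus from her own. The types who get strictly positive surplus from a given contract form an open set. Finitely many of these sets cover $T$, and the corresponding contracts $c_1,\ldots,c_m$ satisfy (i).

For (ii), put $w_j(t)=\max\{v(t)-\pi(t)\cdot c_j,\,0\}$ and $c(t)=\sum_j w_j(t)c_j/\sum_j w_j(t)$. The denominator is positive, so this schedule is jointly continuous. Each $c(t)$ is an average of contracts that leave $t$ positive surplus and leave no type more than $\varepsilon$, so it has both properties too.
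\end{proof}

We turn to the condition on beliefs. For $\mu\in\Delta(T)$, the \emph{average belief} $\pi_\mu=\int\pi(s)\,\mu(ds)$ is the probability measure on $S$ satisfying $\pi_\mu\cdot f=\int\pi(s)\cdot f\ \mu(ds)$ for all $f\in C(S)$.\footnote{Explicitly, $\pi_\mu(E)=\int\pi(s)(E)\,\mu(ds)$. For open $E$ the integrand is an increasing limit of continuous functions of $s$. By Dynkin's lemma it is therefore measurable for all Borel $E$.}

\begin{definition}
\emph{Probabilistic independence} holds if, for each $t\in T$, the only $\mu\in\Delta(T)$ with $\pi_\mu=\pi(t)$ is $\mu=\delta_t$.
\end{definition}

\section{Side Bets and General State Space}

Before giving the proof, we describe the construction in the case where it is easiest to picture.

\noindent{\bf Example 1:} Let $S=\{1,\ldots,m\}$, so that beliefs and contracts are vectors in ${\bf R}^m$. To design a contract for type $t$, start from the flat fee $v(t)$. If some type $s$ gains more than $\varepsilon$ from the current contract, put $q=\pi(s)-\pi(t)$ and add the side bet
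\[
\frac{\varepsilon}{m}\,\bigl(q-\pi(t)\cdot q\bigr).
\]
This shifts payments toward the states that $s$ considers more likely than $t$ does. Its expected cost is zero for $t$ and $(\varepsilon/m)\sum_k q_k^2$ for $s$. The bet may make the contract more attractive to a third type, in which case we bet against that type next, and so on. The same type may come up many times. What needs proof is that the process ends. \hfill$\diamondsuit$

For general $S$, the functions $g_k$ of Theorem \ref{facts} take the place of the indicators of the states. The next result is the sufficiency part of McAfee and Reny's theorem, which is Theorem 7 of Lopomo, Rigotti, and Shannon (2021).

\begin{theorem}\label{main}
Probabilistic independence implies virtual extraction. More precisely, it implies that for all $v\in C(T)$, $\varepsilon>0$, and $t\in T$, some contract leaves type $t$ zero surplus and leaves no type more than $\varepsilon$.
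\end{theorem}

\begin{proof}
Take $g_1,g_2,\ldots\in C(S)$ as in Theorem \ref{facts}(i). Define bets
\[
f_k=a_k\,\bigl(g_k-\pi(t)\cdot g_k\bigr),
\]
with the numbers $a_k>0$ so small that $\sum_k\Vert f_k\Vert_\infty^2\leq\varepsilon$. Let $x(s)=(\pi(s)\cdot f_k)_{k\geq1}$ list their expected costs for type $s$. Then $x(t)=0$, and $\Vert x(s)\Vert^2\leq\varepsilon$ for all $s$. For any stakes $\alpha\in\ell^2$, the series $v(t)+\sum_k\alpha_kf_k$ converges uniformly, by the Cauchy--Schwarz inequality. It thus defines a contract, which leaves type $s$ the surplus
\[
v(s)-v(t)-\langle\alpha,x(s)\rangle .
\]
All of these contracts leave type $t$ zero surplus.

Suppose each of them leaves some type more than $\varepsilon$. Starting from the stakes $y_0=0$, we can then choose $s_n\in T$ and $y_n\in\ell^2$ for $n=1,2,\ldots$ such that
\begin{equation}\label{update}
v(s_n)-v(t)-\langle y_{n-1},x(s_n)\rangle>\varepsilon,
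\qquad y_n=y_{n-1}+x(s_n).
\end{equation}
Expanding the square gives
\[
\Vert y_n\Vert^2-\Vert y_{n-1}\Vert^2
=2\langle y_{n-1},x(s_n)\rangle+\Vert x(s_n)\Vert^2
\leq 2\bigl(v(s_n)-v(t)\bigr)-\varepsilon .
\]
Average this over the first $n$ rounds. With $\mu_n=\frac1n(\delta_{s_1}+\cdots+\delta_{s_n})$, the result is
\begin{equation}\label{key}
0\leq\frac{\Vert y_n\Vert^2}{n}\leq 2\bigl(\mu_n\cdot v-v(t)\bigr)-\varepsilon .
\end{equation}
The right side is bounded, so $y_n/n\to0$. Since $y_n=x(s_1)+\cdots+x(s_n)$, the $k$th coordinate of $y_n/n$ is
\[
a_k\left(\int\pi(s)\cdot g_k\ \mu_n(ds)-\pi(t)\cdot g_k\right).
\]
By Theorem \ref{facts}(ii), a subsequence of $\{\mu_n\}$ converges weakly to some $\mu\in\Delta(T)$. The integrand above is continuous in $s$, so $\pi_\mu\cdot g_k=\pi(t)\cdot g_k$ for every $k$. Hence $\pi_\mu=\pi(t)$, and $\mu=\delta_t$ by probabilistic independence. But then $\mu_n\cdot v\to v(t)$ along the subsequence, and (\ref{key}) gives $0\leq-\varepsilon$, a contradiction.
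\end{proof}

\noindent{\bf Note:} The proof shows that there is no infinite sequence satisfying (\ref{update}). However the offending types are chosen, the process therefore reaches a suitable contract after finitely many rounds. Example 1 is the case in which the $g_k$ are the $m$ indicators of the states and $a_k=\sqrt{\varepsilon/m}$.

For completeness we add the standard argument for the converse, which is also due to McAfee and Reny.

\begin{theorem}\label{converse}
Virtual extraction implies probabilistic independence.
\end{theorem}

\begin{proof}
Suppose $\pi_\mu=\pi(t)$, and let $v(s)$ be the distance from $s$ to $t$. For any $\varepsilon>0$, Definition \ref{ve} gives a contract $c$ with $\pi(t)\cdot c\leq v(t)=0$ and $v(s)\leq\pi(s)\cdot c+\varepsilon$ for all $s$. Integrating against $\mu$ yields $\mu\cdot v\leq\pi(t)\cdot c+\varepsilon\leq\varepsilon$. Thus $\mu\cdot v=0$, which forces $\mu=\delta_t$.
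\end{proof}

A finite menu as in Theorem \ref{menus}(i) satisfies Definition \ref{ve} once each type is assigned her favorite contract. Theorems \ref{menus}--\ref{converse} therefore also give McAfee and Reny's characterization in its original form, with finite menus.

\section{Discussion}

The work in the general theorem lies in passing from the absence of a good contract to a measure $\mu\neq\delta_t$ with $\pi_\mu=\pi(t)$. The proofs can be compared by how they obtain this measure.

Lopomo, Rigotti, and Shannon (2021) treat all types at once. Strong duality gives them a multiplier on $T\times T$, which they analyze through subdifferentials and then disintegrate into measures on $T$. The inequalities in Definition \ref{ve} never involve two different contracts, however. One type can therefore be treated at a time, with joint continuity restored afterward by Theorem \ref{menus}.

The route through approximation theory works with the space $A\subseteq C(T)$ of expected cost functions $s\mapsto\pi(s)\cdot c$. For the cone of finite minima of members of $A$, the Choquet--Deny theorem says that if $v$ is outside its closure, then some type $t$ and some $\mu\in\Delta(T)$ satisfy $\pi_\mu=\pi(t)$ and $\mu\cdot v>v(t)$. Prolla's (1994) deduction is brief because this quoted theorem supplies the measure. Similarly, probabilistic independence says that every type lies in the Choquet boundary of $A$, and Theorem \ref{main} can be read off from the classical descriptions of that boundary in Bishop and de Leeuw (1959), Bauer (1961), and Edwards (1963). The usual proofs of these results set up a convex set or a sublinear envelope on $C(T)$, obtain a linear functional from the Hahn--Banach theorem, check that it is positive and can be normalized, and convert it to a measure by the Riesz representation theorem. Those tools also reach nonmetrizable spaces, which lie outside the model considered here.

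In section 4, inequality (\ref{key}) replaces these steps. The measure is a limit of the frequencies with which types offend, so positivity and total mass one are automatic. The existence of the limit does not depend on the duality theorems either: for $T=[0,1]$ it is Helly's theorem, and Billingsley (1999) proves the general case by a direct construction.

Finally, the construction explains why the dimension of the state space plays no role. Cr{\'e}mer and McLean scale up a single bet that is fair for $t$ and strictly unfavorable to every other type. Example 1 of Lopomo, Rigotti, and Shannon (2021) shows that with infinitely many types no such bet need exist. Their constructive proof responds by descending through faces of decreasing dimension, and it needs finitely many states for the descent to end. The process (\ref{update}) never looks for such a bet. Each adjustment is aimed at one type and may benefit others, and it is probabilistic independence itself that makes the process end.

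\end{document}
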